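\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp regularity for LSS of deformed Wigner matrices]{Sharp regularity thresholds for linear spectral statistics of deformed Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
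Let $W_N$ be a Wigner matrix with $4+\varepsilon$ moments and $D_N$ a deterministic diagonal matrix whose spectral measure converges weakly. Dallaporta and F\'evrier proved that $\Tr\varphi(W_N+D_N)$ has Gaussian fluctuations around its mean when $\varphi$ lies in the Sobolev space $\Hs_s$ with $s>3/2$, and that its bias with respect to the free convolution converges when $s>13/2$. We show that the bias converges for $s\geq3/2$ and may diverge for every $s<3/2$. For entries with smooth densities, we obtain the fluctuations around the mean for all $s>1/2$, with no condition on the support of $\varphi$ or on the shape of the spectrum; the exponent $1/2$ cannot be lowered. Without smoothness we reach $s>7/6$. The main tool is a steepest descent estimate for the deformed GOE and GUE which is uniform over all deformations.
\end{abstract}

\maketitle

\section{Introduction}

Consider the sum $X_N=W_N+D_N$ of an $N\times N$ Wigner matrix, with off-diagonal variance $\sigma_N^2\sim\sigma^2/N$, and of a deterministic diagonal matrix whose empirical spectral measure $\nu_N$ tends to $\nu_\infty$. By a theorem of Pastur \cite{Pastur}, the eigenvalues of $X_N$ are asymptotically distributed according to the free convolution $\rho=\mu_{\sigma^2}\boxplus\nu_\infty$, where $\mu_{\sigma^2}$ is the semicircular law of variance $\sigma^2$. At the next order, one compares the linear spectral statistic $\Nn_N(\varphi):=\Tr\varphi(X_N)$ with the prediction of $\rho_N:=\mu_{N\sigma_N^2}\boxplus\nu_N$. The difference splits into the fluctuation $\Nn_N(\varphi)-\E\Nn_N(\varphi)$ and the bias
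\[b_N(\varphi):=\E\Nn_N(\varphi)-N\int\varphi\,d\rho_N.\]
We ask how regular $\varphi$ has to be for these two terms to converge. Regularity is measured in the spaces $\Hs_s$ of real functions with
\[\|\varphi\|_{\Hs_s}^2:=\int_\R(1+2|\xi|)^{2s}|\hat\varphi(\xi)|^2d\xi<\infty .\]

For $D_N=0$, the question goes back to Johansson \cite{Joh98}, who conjectured for invariant ensembles that finiteness of the limiting variance, a condition of type $\Hs_{1/2}$, should suffice. Kopel \cite{Kopel} confirmed this for the GUE. For Wigner matrices, the central limit theorem was proved for $s>3/2$ by Shcherbina \cite{Shch} and, under subexponential tails, for $s>1$ by Sosoe and Wong \cite{SW}. Landon and Sosoe \cite{LS} reached $s>1/2$ for entries with smooth sub-Gaussian densities and test functions supported inside the bulk. See \cite{Zhang} for Gaussian $\beta$-ensembles.

For full rank deformations, Ji and Lee \cite{JL} and Li, Schnelli and Xu \cite{LSX} treat analytic and $\mathcal C^2$ test functions when the spectrum has a regular shape. The following theorem of Dallaporta and F\'evrier needs no such regularity. Its assumptions are listed in Section \ref{sec:model}.

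\begin{thm}[{\cite[Theorem 2]{DF}}]\label{thm:DF}
Assume \ref{H1}--\ref{H4}. There are a quadratic form $\mathcal V$ and a linear form $b$ such that
\begin{equation}\label{eq:clt}
\Nn_N(\varphi)-\E\Nn_N(\varphi)\Rightarrow\mathcal N(0,\mathcal V[\varphi])
\end{equation}
for $\varphi\in\Hs_s$, $s>3/2$, and $b_N(\varphi)\to b(\varphi)$ for $\varphi\in\Hs_s$, $s>13/2$.
\end{thm}

Both forms are computed in \cite{DF} in terms of the subordination function of $\rho$; we shall not need their expressions. Our main result is the following. Assumption \ref{H5} says that the entries have smooth densities.

\begin{thm}\label{thm:main}
Assume \ref{H1}--\ref{H4}.
\begin{enumerate}[label=(\arabic*)]
\item\label{m1} Let $s>1/2$ if \ref{H5} holds, and $s>7/6$ otherwise. Then $\mathcal V$ extends continuously to $\Hs_s$ and \eqref{eq:clt} holds for all $\varphi\in\Hs_s$.
\item\label{m2} The form $b$ extends continuously to $\Hs_{3/2}$. For all $\varphi\in\Hs_{3/2}$, one has $b_N(\varphi)\to b(\varphi)$, and therefore
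\begin{equation}\label{eq:clt2}
\Nn_N(\varphi)-N\int\varphi\,d\rho_N\Rightarrow\mathcal N\big(b(\varphi),\mathcal V[\varphi]\big).
\end{equation}
\item\label{m3} Let $W_N$ be the GUE. There is a sequence $(D_N)$ satisfying \ref{H4} such that, for every $s\in(1/2,3/2)$ and some $\varphi\in\Hs_s$, the bias $b_N(\varphi)$ is unbounded and the left-hand side of \eqref{eq:clt2} is not tight.
\end{enumerate}
\end{thm}

Thus, in the generality of Theorem \ref{thm:DF}, the convergence \eqref{eq:clt2} holds on $\Hs_s$ exactly when $s\geq3/2$. For smooth entries, item \ref{m1} covers every $s$ for which $\Hs_s$ consists of continuous functions. It fails for $s<1/2$, because $\Hs_s$ then contains indicators of intervals, whose variance grows like $\log N$ for the GUE \cite{Gus}. One case is left open: we do not know whether \ref{H5} can be dropped for $1/2<s\leq7/6$.

The range $s>1/2$ comes from a bound in which the deformation plays no role at all.

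\begin{thm}\label{thm:var}
Assume \ref{H1}--\ref{H3} and \ref{H5}, and let $s>1/2$. There is a constant $C$ such that, for all $N$, all deterministic Hermitian matrices $D$ (real if $W_N$ is real) and all $\varphi\in\Hs_s$,
\[\Var\Tr\varphi(W_N+D)\leq C\|\varphi\|_{\Hs_s}^2.\]
\end{thm}

The closest earlier result is that of \cite{LS}, where $D=0$, the tails are sub-Gaussian and $\varphi$ vanishes near the edges. In Theorem \ref{thm:var}, the support of $\varphi$ may contain edges, cusps and any number of outliers.

Our proof differs from that of \cite{LS}, which rests on rigidity and on homogenization of Dyson Brownian motion. We estimate how the \emph{mean} Stieltjes transform of a deformed Gaussian matrix responds to a change of the deformation. For the GUE we start from a form of the contour integral of Br\'ezin and Hikami \cite{BH96} (see also \cite{Joh01}). For the GOE we prove that it suffices to add one nonsingular term; related supersymmetric formulas appear in \cite{BH03,Shamis}. After an affine change of variables, the derivative of the phase is always $w^2+1$ times a Cauchy-type transform. This gives steepest descent contours, and bounds, that work for every deformation. The Efron--Stein inequality then handles matrices with a Gaussian component. We remove that component with the reverse heat flow of \cite{EPRSY}, as is also done in \cite{LS}, but we run the flow for a time which depends on the frequency of the test function and not on $N$. The decomposition of $\varphi$ into Poisson integrals is taken from \cite{SW}, and the final density arguments from \cite{Shch,DF}. For the bias, we add the rows of $X_N$ one at a time while moving the spectral parameter. This is a discrete version of the method of characteristics of \cite{HL,vSW}.

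Section \ref{sec:model} describes the model and Section \ref{sec:prelim} collects some tools. Section \ref{sec:conc} contains the concentration bounds and the case $s>7/6$ of item \ref{m1}. Items \ref{m2} and \ref{m3} are proved in Section \ref{sec:bias}. Sections \ref{sec:gauss} and \ref{sec:fluct} do not use the two preceding sections; they prove Theorem \ref{thm:var} and the rest of item \ref{m1}. The integral representation and the reverse heat flow are treated in two appendices.

\section{Presentation of the model}\label{sec:model}

The first four assumptions are those of \cite{DF}. Here $\varepsilon>0$ is fixed.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $W_N$ is Hermitian and the variables $W_{jk}$, $j\leq k$, are independent.
\item\label{H2} The $W_{jk}$, $j<k$, are centred and identically distributed, and $\sup_N\E|\sqrt NW_{12}|^{4(1+\varepsilon)}<\infty$. With $\sigma_N^2:=\E|W_{12}|^2$, one has $N\sigma_N^2\to\sigma^2>0$. Moreover $\E W_{12}^2$ is real, and $N\E W_{12}^2$ and $N^2\E|W_{12}|^4$ converge.
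\item\label{H3} The $W_{jj}$ are centred and identically distributed, $\sup_N\E|\sqrt NW_{11}|^{2(1+\varepsilon)}<\infty$, and $N\E W_{11}^2$ converges.
\item\label{H4} $D_N=\operatorname{diag}(d_1,\dots,d_N)$ is real and deterministic, and $\nu_N=N^{-1}\sum_k\delta_{d_k}$ converges weakly to a probability measure.
\end{enumerate}
The smoothness assumption is in force only where it is mentioned.
\begin{enumerate}[label=(H\arabic*),resume]
\item\label{H5} The variable $\sqrt NW_{11}$ has a $\mathcal C^\infty$ density on $\R$, and $\sqrt NW_{12}$ has a $\mathcal C^\infty$ density either on $\R$ (real case, $\beta=1$) or on $\C$ (complex case, $\beta=2$). Each of these densities $f$ satisfies
\[\sup_N\int|\partial^\alpha f/f|^rf<\infty\quad\text{for all multi-indices $\alpha$ and all $r\geq1$.}\]
\end{enumerate}
This holds for laws with a Gaussian component of fixed variance, for the densities of \cite{LS}, and for heavy-tailed examples such as Student laws.

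By \ref{H2} and \ref{H3}, there is $C_0$ such that
\begin{equation}\label{eq:mom}
\|W_{jk}\|_{L^4}\leq C_0N^{-1/2}\quad(j\neq k),\qquad\|W_{jj}\|_{L^2}\leq C_0N^{-1/2}.
\end{equation}
Constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, never depend on $N$, on the deformation, on the spectral parameter or on the test function. We write $R_N(z)=(z-X_N)^{-1}$ and $G_\mu(z)=\int(z-\lambda)^{-1}\mu(d\lambda)$. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{HS}$ are the operator, trace and Hilbert--Schmidt norms.

Dividing $X_N$ by $(N\sigma_N^2)^{1/2}$ changes the norms of test functions by bounded factors when $N$ is large. In proving the uniform bounds of Sections \ref{sec:conc} and \ref{sec:bias}, we therefore assume $N\sigma_N^2=1$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Linear algebra}
Let $X$ be a principal submatrix of $X_N$, $k$ one of its indices and $z\in\C^+$. Let $\mathsf c$ be the $k$-th column of $X$ without its diagonal entry, and $\sR$ the resolvent at $z$ of the minor of $X$ without the index $k$. Put
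\[A=1+\mathsf c^*\sR^2\mathsf c,\qquad B=z-X_{kk}-\mathsf c^*\sR\mathsf c,\qquad\mathsf Q=1+N^{-1}\Tr|\sR|^2.\]
Schur's formula and the identity $\Im B=\Im z\,(1+\|\sR\mathsf c\|^2)$ give
\begin{equation}\label{eq:schur}
\Tr(z-X)^{-1}-\Tr\sR=\frac AB,\qquad\Big|\frac AB\Big|\leq\frac1{\Im z},\qquad\|(z-X)^{-1}e_k\|^2=\frac{1+\|\sR\mathsf c\|^2}{|B|^2}.
\end{equation}
For a fixed matrix $\mathsf M$, the form $\mathsf c^*\mathsf M\mathsf c$ has mean $\sigma_N^2\Tr\mathsf M$ and, by \eqref{eq:mom}, variance $O(N^{-2}\Tr|\mathsf M|^2)$. Hence, conditionally on the minor,
\begin{equation}\label{eq:quad}
(\Im z)^2\Var A+\Var B\lesssim\mathsf Q/N.
\end{equation}

\subsection{The Efron--Stein inequality}
Let $\Phi$ be a function of independent variables $\xi_e$ with values in a normed space. Let $\Phi^{(e)}$ be obtained by replacing $\xi_e$ with an independent copy $\xi_e'$. The Efron--Stein inequality and the exchangeability of $\xi_e,\xi_e'$ yield
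\begin{equation}\label{eq:ES}
\Var\Phi\leq\frac12\sum_e\E|\Phi^{(e)}-\Phi|^2\leq\sum_e\E\big[|\Phi^{(e)}-\Phi|^2\mathbf 1_{|\xi_e|\leq|\xi_e'|}\big].
\end{equation}
In the last sum, $|\xi_e'-\xi_e|$ is at most $2|\xi_e'|$, which is independent of the original variables.

\subsection{Analytic subordination}
We use the following facts from \cite{Biane}. For a probability measure $\nu$ and $v>0$, the function $\omega(z)=z-vG_{\mu_v\boxplus\nu}(z)$ is a holomorphic self-map of $\C^+$ and satisfies $\omega(z)+vG_\nu(\omega(z))=z$. In particular it is injective. We write $\omega_N$ when $\mu_v\boxplus\nu=\rho_N$. We write $\omega_Y$ when $v=N$ and $\nu$ is the spectral measure of a Hermitian matrix $Y$ with eigenvalues $\lambda_1,\dots,\lambda_N$. Taking imaginary parts and then using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:sub}
\omega_Y(z)+\sum_j\frac1{\omega_Y(z)-\lambda_j}=z,\qquad\sum_j\frac1{|\omega_Y(z)-\lambda_j|^2}=1-\frac{\Im z}{\Im\omega_Y(z)}<1,\qquad|\omega_Y(z)-z|\leq\sqrt N.
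\end{equation}

\subsection{Poisson integrals and the spaces $\Hs_s$}
Let $P_y(x)=y/(\pi(x^2+y^2))$, so that $\hat P_y(\xi)=e^{-y|\xi|}$.

\begin{lem}\label{lem:area}
Let $\mu$ be a probability measure on $\R$ and $q(z)=\int|z-\lambda|^{-2}\mu(d\lambda)$. For $r>0$, the set $\{z\in\C^+:q(z)>2r\}$ has area at most $\pi\log2/r$.
\end{lem}
\begin{proof}
We have $yq(x+iy)=\pi P_y*\mu(x)$. The function $\phi(y)=\int(\pi P_y*\mu-ry)_+dx$ takes values in $[0,\pi]$. Since $P_{2y}=P_y*P_y$, Jensen's inequality gives
\[\phi(2y)\leq\int(\pi P_y*\mu-2ry)_+dx\leq\phi(y)-ry\,|\{x:q(x+iy)>2r\}|.\]
Integrate against $dy/y$.
\end{proof}

\begin{lem}\label{lem:ext}
\begin{enumerate}[label=(\alph*)]
\item Let $X$ be a random Hermitian matrix and $s>s_0\geq1/2$. Suppose that $\Var\Tr(P_\eta*g)(X)\leq K\eta^{-2s_0}\|g\|_{L^2}^2$ for all $\eta\in(0,1]$ and all real $g\in L^2$ with $\hat g$ supported in $[-1/\eta,1/\eta]$. Then $\Var\Tr\varphi(X)\leq C(s,s_0)K\|\varphi\|_{\Hs_s}^2$ on $\Hs_s$.
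\item Assume \ref{H1}--\ref{H4} and let $s>1/2$. If $\Var\Nn_N(\varphi)\lesssim\|\varphi\|_{\Hs_s}^2$ for large $N$, then $\mathcal V$ extends continuously to $\Hs_s$ and \eqref{eq:clt} holds there. If $|b_N(\varphi)|\lesssim\|\varphi\|_{\Hs_s}$ for large $N$, then $b$ extends continuously to $\Hs_s$ and $b_N\to b$ pointwise there.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Split $\hat\varphi$ over the sets $\{|\xi|\leq1\}$ and $\{2^{n-1}<|\xi|\leq2^n\}$, $n\geq1$. This gives a uniformly convergent series $\varphi=\sum_{n\geq0}P_{2^{-n}}*g_n$ with $\|g_n\|_{L^2}\lesssim2^{-ns}\|\varphi\|_{\Hs_s}$. Now sum the standard deviations.

(b) Theorem \ref{thm:DF} applies to Schwartz functions, which are dense in $\Hs_s$. On them the assumed bounds pass to $\mathcal V$ (by Fatou's lemma) and to $b$, so these forms extend. The error made in replacing $\varphi$ by a Schwartz approximation is small uniformly in $N$.
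\end{proof}

\section{Concentration bounds}\label{sec:conc}

\subsection{The Stieltjes transform on the whole upper half-plane}
For $z=x+iy\in\C^+$, set
\[q=q(z)=\int\frac{\rho_N(d\lambda)}{|z-\lambda|^2},\qquad\U(z)=y\Im\big(\Tr R_N(z)-NG_{\rho_N}(z)\big).\]

\begin{prop}\label{prop:local}
For all $z\in\C^+$,
\[|\E\,\U(z)|\lesssim(q\wedge1)\log^2(2+q),\qquad\E\,\U(z)^2\lesssim(q\wedge1)\log^4(2+q).\]
\end{prop}

Fix $z$. Let $\omega=\omega_N(z)$, $h=\Im\omega=y(1+q)$ and $\ell=\ell(z)=Nyh$. Define
\[M_k=\frac1{\omega-d_k},\qquad z_k=\omega+\frac1N\sum_{j\leq k}M_j,\qquad y_k=\Im z_k,\qquad\epsilon_k=\frac{y_{k-1}}{y_k}-1=\frac{h|M_k|^2}{Ny_k}.\]
Then $z_0=\omega$, $z_N=z$, and $y_k$ decreases from $h$ to $y$. Since $|M_k|\leq1/h$,
\begin{equation}\label{eq:eps}
\epsilon_k\leq\frac{|z_k-z_{k-1}|}{y_k}\leq\frac1\ell,\qquad\prod_{k=1}^N(1+\epsilon_k)=1+q.
\end{equation}
Let $X_{[k]}$ be the upper left $k\times k$ corner of $X_N$, and $\E_{\leq k}$ the conditional expectation given $X_{[k]}$. Put
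\[\Delta_k=\Tr(z_k-X_{[k]})^{-1}-\sum_{j\leq k}M_j,\qquad U_k=y_k\Delta_k,\]
so that $U_0=0$ and $\Im U_N=\U(z)$.

\begin{lem}\label{lem:step}
Suppose $\ell\geq1$ and write $\hat U_k=\E_{\leq k-1}U_k$. On the event $\{|U_{k-1}|\leq\sqrt\ell\}$,
\begin{gather*}
|U_k-U_{k-1}|\lesssim1,\qquad\E_{\leq k-1}|U_k-\hat U_k|^2\lesssim\epsilon_k,\\
|\hat U_k-U_{k-1}|\lesssim\epsilon_k(1+|U_{k-1}|),\qquad|\hat U_k|\leq|U_{k-1}|+C\epsilon_k.
\end{gather*}
\end{lem}

\begin{proof}
All expectations here are conditional on $X_{[k-1]}$. We use \eqref{eq:schur} for $X_{[k]}$ at the point $z_k$, and write $M=M_k$ and $\sR_0=(z_{k-1}-X_{[k-1]})^{-1}$. Then
\begin{equation}\label{eq:R0}
\sR-\sR_0=-\frac MN\sR\sR_0,\qquad\frac1N\Tr\sR_0=z_{k-1}-\omega+\frac{\Delta_{k-1}}N.
\end{equation}
The imaginary part of the second identity gives $1+N^{-1}\Tr|\sR_0|^2=(h-\Im\Delta_{k-1}/N)/y_{k-1}$. Moreover $|\Delta_{k-1}|/N\leq h\ell^{-1/2}$, and $|\sR|\leq(1+1/\ell)|\sR_0|$ by \eqref{eq:eps}. Therefore
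\begin{equation}\label{eq:Q}
\max\big(\mathsf Q,\,1+N^{-1}\Tr|\sR_0|^2\big)\leq(1+C\ell^{-1/2})\,h/y_k.
\end{equation}
Set $\Theta=y_kA/B$ and $\Theta_0=y_kM\,\E A$. Both are $O(1)$, since $|\E A|\leq\mathsf Q$. By \eqref{eq:R0} and \eqref{eq:Q},
\begin{equation}\label{eq:incr}
U_k-\frac{U_{k-1}}{1+\epsilon_k}=\Theta-y_kM\Big(1+\frac1N\Tr\sR\sR_0\Big)=\Theta-\Theta_0+O(\epsilon_k).
\end{equation}
This proves the first claim.

Let $Z=M^{-1}-B=\omega-z_k+W_{kk}+\mathsf c^*\sR\mathsf c$. From \eqref{eq:R0},
\[\E Z=\frac{\Delta_{k-1}}N-\frac MN\Big(1+\frac1N\Tr\sR\sR_0\Big)=\frac{\Delta_{k-1}}N+O\Big(\frac1{Ny_k}\Big).\]
In particular $|\E Z|^2\lesssim\ell/(Ny_k)^2\leq h/(Ny_k)$. With \eqref{eq:quad} and \eqref{eq:Q}, this gives
\[\E|MZ|^2+\E|y_kM(A-\E A)|^2\lesssim\epsilon_k.\]
Since $1/B=M+MZ/B$, we have the exact identity
\[\Theta-\Theta_0=y_kM(A-\E A)+MZ\Theta.\]
Hence $\E|\Theta-\Theta_0|^2\lesssim\epsilon_k$, which proves the second claim. By the Cauchy--Schwarz inequality, the identity also gives $\E(\Theta-\Theta_0)=M\Theta_0\E Z+O(\epsilon_k)$. Inserting this in \eqref{eq:incr}, we obtain
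\[\hat U_k=\frac{1+\chi}{1+\epsilon_k}U_{k-1}+O(\epsilon_k),\qquad\chi=\frac{M^2\E A}N.\]
By \eqref{eq:Q}, $|\chi|\leq(1+C\ell^{-1/2})\epsilon_k$. The last two claims follow, because $|U_{k-1}|\leq\sqrt\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Suppose first that $\ell\geq1$. Let $\mathsf T$ be the first $k$ with $|U_k|>\sqrt\ell$, and $\tilde U_k=U_{k\wedge\mathsf T}$. The Hessian of $U\mapsto\cosh|U|$ on $\R^2$ is bounded by $\cosh|U|$. Taylor's formula at $\hat U_k$ and Lemma \ref{lem:step} thus give $\E_{\leq k-1}\cosh|\tilde U_k|\leq(1+C\epsilon_k)\cosh|\tilde U_{k-1}|$. By \eqref{eq:eps},
\[\E\cosh|\tilde U_k|\leq(1+q)^C,\qquad0\leq k\leq N.\]
We draw two consequences. First, using the third claim of Lemma \ref{lem:step} and $\sum_k\epsilon_k\leq2\log(1+q)$ for the mean,
\begin{equation}\label{eq:stopped}
\max_k\E|\tilde U_k|^2+|\E\tilde U_N|\lesssim(q\wedge1)\log^2(2+q).
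\end{equation}
Second, let $\ell_0=\ell_0(z)=K\log^2(2+q)$ with $K$ a large constant. Then
\begin{equation}\label{eq:bad}
\mathbb P(\mathsf T\leq N)\leq\frac{(1+q)^C-1}{\cosh\sqrt\ell-1}\leq(q\wedge1)e^{-\sqrt\ell/2}\qquad\text{if }\ell\geq\ell_0.
\end{equation}

Now let $z$ be arbitrary. Write $\U=\bar n-n$, where $n=-y\Im\Tr R_N(z)\geq0$ and $\bar n=Ny^2q=\ell q/(1+q)$. When $z$ moves vertically upwards, $n$, $\bar n$ and $\ell$ increase, $\ell$ tends to infinity, and $q$ and $\ell_0$ decrease. For $r\geq r_0:=\max(\ell,\ell_0)$, let $z^r$ be the point above $z$ with $\ell(z^r)=r$. By \eqref{eq:bad} at $z^r$, we have $n(z)\leq n(z^r)\leq r+\sqrt r\leq2r$ outside an event of probability at most $(q\wedge1)e^{-\sqrt r/2}$. Consequently
\begin{equation}\label{eq:tail}
\E[n^2\mathbf 1_{n>2r_0}]\lesssim q\wedge1.
\end{equation}

Assume $\ell\geq\ell_0$. The variable $\U-\Im\tilde U_N$ vanishes unless $\mathsf T\leq N$, and is always $O(\ell+n)$. By \eqref{eq:bad} and \eqref{eq:tail}, its first two absolute moments are $O(q\wedge1)$, and we conclude with \eqref{eq:stopped}.

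Assume $\ell<\ell_0$. The preceding case applies at $z'=z^{\ell_0}$, so
\[\bar n(z)+\E n(z)\leq2\bar n(z')+|\E\,\U(z')|\lesssim(q\wedge1)\ell_0.\]
This bounds $|\E\,\U|$. By \eqref{eq:tail}, we also get $\E\,\U^2\leq\bar n^2+\E n^2\lesssim(q\wedge1)\ell_0^2$.
\end{proof}

\subsection{A variance bound without smoothness}

\begin{prop}\label{prop:76}
For real $g\in L^2$ and $0<\eta\leq1$, one has $\Var\Nn_N(P_\eta*g)\lesssim\eta^{-7/3}\log^4(2/\eta)\|g\|_{L^2}^2$.
\end{prop}

By Lemma \ref{lem:ext}, this proves item \ref{m1} of Theorem \ref{thm:main} for $s>7/6$.

\begin{proof}
Let $z=x+i\eta$ and $v_k(x)=\E|(\E_{\leq k}-\E_{\leq k-1})\Im\Tr R_N(z)|^2$. Since $q\leq\eta^{-2}$, Proposition \ref{prop:local} gives $\sum_kv_k(x)\lesssim\eta^{-2}\log^4(2/\eta)$. We claim that also
\begin{equation}\label{eq:vk}
v_k(x)\lesssim N^{-1}\eta^{-2}\,\E\|R_N(z)e_k\|^2.
\end{equation}
Use \eqref{eq:schur} for $X_N$ and condition on the minor. The variable $1+\|\sR\mathsf c\|^2$ has mean $\mathsf Q$ and variance $O(\mathsf Q^2)$. By the Paley--Zygmund and Chebyshev inequalities and \eqref{eq:quad}, there is an event of probability at least $c$ on which
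\[1+\|\sR\mathsf c\|^2\geq\mathsf Q/2,\qquad\eta|A-\E A|+|B-\E B|\lesssim(\mathsf Q/N)^{1/2}.\]
Fix an outcome $(A,B)$ in this event and let $(A',B')$ be an independent copy. Since $|A'/B'|\leq1/\eta$,
\[\eta\Big|\frac{A'}{B'}-\frac AB\Big|\leq\frac{\eta|A'-A|+|B'-B|}{|B|},\qquad\text{whence}\qquad\eta^2\Var\frac{A'}{B'}\lesssim\frac{\mathsf Q}{N|B|^2}\lesssim\frac{\|R_N(z)e_k\|^2}N.\]
Averaging over the event and then over the minor gives \eqref{eq:vk}, because $v_k$ is at most the mean conditional variance of $A/B$.

Next, $(z-d_k)R_N(z)e_k=e_k+R_N(z)W_Ne_k$, and $\int\|R_N(x+i\eta)w\|^2dx=\pi\|w\|^2/\eta$ for every vector $w$. As $\E\|W_Ne_k\|^2\lesssim1$, we obtain for $r\geq1$
\[\sum_k\int_{|x-d_k|>r}v_k(x)\,dx\lesssim\eta^{-2}\Big(\frac1r+\frac1{\eta r^2}\Big).\]
By orthogonality of martingale differences, $\Var\Nn_N(P_\eta*g)\leq\sum_k(\int|g|v_k^{1/2}dx)^2$. Split the $k$-th integral at $|x-d_k|=r$ and apply the Cauchy--Schwarz inequality to each part. The sum is at most
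\[4r\int g^2\sum_kv_k\,dx+2\|g\|_{L^2}^2\sum_k\int_{|x-d_k|>r}v_k\,dx.\]
It remains to take $r=\eta^{-1/3}$.
\end{proof}

\section{Analysis of bias}\label{sec:bias}

\subsection{Convergence on $\Hs_{3/2}$}
Apply Lemma \ref{lem:area} to the sets $\{2^j<q\leq2^{j+1}\}$, $j\in\mathbb Z$. With Proposition \ref{prop:local}, this gives
\[\int_{\C^+}|\E\,\U|^2dx\,dy\lesssim\sum_{j\in\mathbb Z}2^{-j}(2^j\wedge1)^2\log^4(2+2^j)\lesssim1.\]
Let $\mu$ be the finite signed measure that represents $b_N$. Then $\E\,\U(x+iy)=-\pi yP_y*\mu(x)$. By Plancherel's theorem, the integral above equals $\frac\pi8\int|\hat\mu(\xi)|^2|\xi|^{-3}d\xi$. Hence
\[|b_N(\varphi)|\leq\frac1{2\pi}\int|\hat\varphi||\hat\mu|\,d\xi\lesssim\Big(\int|\xi|^3|\hat\varphi(\xi)|^2d\xi\Big)^{1/2}\leq\|\varphi\|_{\Hs_{3/2}}.\]
Lemma \ref{lem:ext} gives $b_N\to b$ on $\Hs_{3/2}$. Since $3/2>7/6$, the convergence \eqref{eq:clt2} follows, and item \ref{m2} is proved.

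\subsection{Optimality of the exponent}
Let $W_N$ be the GUE with $\E|W_{jk}|^2=1/N$, and let $m=\lfloor N/\log N\rfloor$ for $N\geq3$. Put $d_k=k\Lambda$ for $k\leq m$ and $d_k=0$ for $k>m$. Whatever the choice of $\Lambda=\Lambda_N$, we have $\nu_N\Rightarrow\delta_0$. Fix a smooth nonzero $\psi\geq0$ supported in $[3,4]$, and set
\[\varphi_N(x)=\sum_{k\leq m}\psi\big(\sqrt N(x-k\Lambda)\big).\]

Fix $N$, $k\leq m$ and $z\in\C^+$, and let $\Lambda\to\infty$. By \eqref{eq:schur}, $\Tr R_N(k\Lambda+z)\to(z-W_{kk})^{-1}$. By the subordination equation, every limit point $\mathsf g$ of the bounded quantity $NG_{\rho_N}(k\Lambda+z)$ satisfies $\mathsf g=(z-\mathsf g/N)^{-1}$ and $\Im\mathsf g\leq0$. So $\mathsf g$ is the Stieltjes transform of the semicircular law on $[-2N^{-1/2},2N^{-1/2}]$. Convergence of Stieltjes transforms implies vague convergence, and therefore $b_N(\varphi_N)\to m\,\E\psi(\sqrt NW_{11})$. We may thus choose $\Lambda_N\geq1$ such that $b_N(\varphi_N)\geq cm$.

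On the other hand, $\|\varphi_N\|_{\Hs_s}^2\lesssim mN^{s-1/2}$ for $s=0$ and $s=2$, hence for $0\leq s\leq2$ by H\"older's inequality. The norm of $b_N$ as a linear form on $\Hs_s$ is therefore at least $c(N^{3/2-s}/\log N)^{1/2}$. For $1/2<s<3/2$, the Banach--Steinhaus theorem provides $\varphi\in\Hs_s$ with $\sup_N|b_N(\varphi)|=\infty$. The variance of $\Nn_N(\varphi)$ is bounded by Theorem \ref{thm:var}, so the left-hand side of \eqref{eq:clt2} is not tight. This proves item \ref{m3}.

The example needs eigenvalues that escape to infinity. If $\sup_N\|D_N\|<\infty$, then $\int(q\wedge1)dx\lesssim1$. Proposition \ref{prop:local} then bounds the $L^2$ norm of $\Nn_N(P_\eta*g)-N\int P_\eta*g\,d\rho_N$ by $C\eta^{-1}\log^2(2/\eta)\|g\|_{L^2}$. In that case, the proof of Lemma \ref{lem:ext} gives \eqref{eq:clt} and \eqref{eq:clt2} for all $s>1$ under \ref{H1}--\ref{H4}.

\section{The mean Stieltjes transform of deformed Gaussian matrices}\label{sec:gauss}

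Let $\G$ be an $N\times N$ GOE ($\beta=1$) or GUE ($\beta=2$) matrix, normalized by $\E|\G_{jk}|^2=1$ for $j\neq k$ and $\E\G_{jj}^2=2/\beta$. In this section, $Y$ and $V$ are deterministic Hermitian matrices, real if $\beta=1$, and all constants are absolute. For $z=x+i\eta\in\C^+$, let
\[\T(Y)=\T(Y,z)=\E\Tr(z-Y-\G)^{-1}.\]

\subsection{Dependence on the deformation}
Let $\eta_*$ be the smallest $\eta'\geq\eta$ such that $\eta'\Im\omega_Y(x+i\eta')\geq1$. Note that $\eta_*\leq\eta+1$. Set
\[z_*=x+i\eta_*,\quad\omega_*=\omega_Y(z_*),\quad\omega_*'=\omega_Y'(z_*),\quad R_*=(\omega_*-Y)^{-1},\quad R_*^V=(\omega_*-Y-V)^{-1}.\]

\begin{prop}\label{prop:key}
If $V$ has rank at most two, then
\begin{align}
|\T(Y+V)-\T(Y)|&\lesssim|\omega_*'|\,\|R_*^VVR_*\|_1,\label{eq:key1}\\
|\T(Y+V)-\T(Y)-d\T(Y)[V]|&\lesssim|\omega_*'|\,\|R_*VR_*\|_1\big(\|R_*V\|+\|R_*^VV\|\big).\label{eq:key2}
\end{align}
\end{prop}

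There is no restriction on $Y$, on $\|V\|$ or on $\eta$. The factor $\omega_*'$ is large near edges and cusps, but the injectivity of $\omega_Y$ controls it on average.

\begin{lem}\label{lem:univ}
For all $\lambda\in\R$ and $\eta>0$,
\[\int_\R\frac{|\omega_*'|^2}{|\omega_*-\lambda|^2}\,dx\lesssim\frac1\eta\log\Big(2+\frac{\sqrt N}\eta\Big).\]
\end{lem}
\begin{proof}
Let $f=\omega_Y'/(\omega_Y-\lambda)$. Then $|f(z_*)|^2$ is at most the average of $|f|^2$ over the disc of centre $z_*$ and radius $\eta_*/2$. A point $\zeta$ of this disc satisfies $\eta_*/2<\Im\zeta<2\eta_*$ and $|\Re\zeta-x|\leq\Im\zeta$. By Fubini's theorem,
\[\int|f(z_*)|^2dx\lesssim\frac1\eta\int_{\eta/2<\Im\zeta<2\eta+2}|f(\zeta)|^2d^2\zeta\leq\frac1\eta\int_{\eta/2<\Im w<2\eta+2+\sqrt N}\frac{d^2w}{|w-\lambda|^2}.\]
In the last step we substituted $w=\omega_Y(\zeta)$ and used \eqref{eq:sub}. The integral over the horizontal line of height $y$ equals $\pi/y$, and the claim follows.
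\end{proof}

The rest of the section proves Proposition \ref{prop:key}.

\subsection{An integral representation}
Let $\lambda_j$ be the eigenvalues of $Y$, $p(w)=\det(w-Y)$ and $R(w)=(w-Y)^{-1}$. On $\C^+$, define $p(w)^{1/2}=\prod_j(w-\lambda_j)^{1/2}$ with principal square roots. Put
\[K_2=\frac{p(u)}{p(v)},\qquad K_1=\frac{p(u)}{p(v_1)^{1/2}p(v_2)^{1/2}},\qquad T=\Tr R(u)R(v_1)R(v_2).\]

\begin{lem}\label{lem:rep}
Let $\xi,\xi'$ be standard real Gaussian variables and let $\chi$ have density $re^{-r^2/2}$ on $(0,\infty)$, the three being independent. With $u=z+i\xi$, $v=z+\xi'$, $v_1=v+\chi$ and $v_2=v-\chi$,
\[\T(Y,z)=\E\Big[\frac{K_2-1}{u-v}\Big]+\mathbf 1_{\beta=1}\,\E[K_1T].\]
\end{lem}

The proof is given in Appendix \ref{app:rep}.

\subsection{Uniform steepest descent}
Write $\omega_*=x_0+ih$. Until the end of the section, we replace $Y,\lambda_j,u,v,v_1,v_2$ by their images under $w\mapsto(w-x_0)/h$, and $V$ by $V/h$. The notations $p$, $R$ and $T$ now refer to the rescaled quantities; $K_1$ and $K_2$ are unchanged. Consider the entire function
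\[\mathsf E(w)=\frac{p(w)}{p(i)}\exp\Big(\frac{(x_0+hw-z_*)^2-(\omega_*-z_*)^2}2\Big),\]
and its logarithm $S$ on $\C^+$, with $S(i)=0$. By \eqref{eq:sub} and the definition of $\eta_*$,
\[S'(i)=0,\qquad S''(i)=\frac{h^2}{\omega_*'},\qquad\ell:=h\eta_*=h^2-\sum_j\frac1{1+\lambda_j^2}\geq1,\qquad h|z_*-z|\leq1.\]
Thus $S'(w)=h^2(w-i)+\sum_j\big((w-\lambda_j)^{-1}-(i-\lambda_j)^{-1}\big)$. Expressing $h^2$ through $\ell$, we find the factorization
\begin{equation}\label{eq:fact}
S'(w)=(w^2+1)\,\mathcal G(w),\qquad\mathcal G(w)=\frac\ell{w+i}+\sum_j\frac1{(1+\lambda_j^2)(w-\lambda_j)}.
\end{equation}
The function $\mathcal G$ maps $\C^+$ to the lower half-plane. The large parameter of the problem is
\begin{equation}\label{eq:L}
L:=\frac{h^2}{|\omega_*'|}=2|\mathcal G(i)|\geq2|\Im\mathcal G(i)|=\ell+2\sum_j\frac1{(1+\lambda_j^2)^2}\geq1.
\end{equation}

Set $\langle w\rangle=(1+|w|)^2/|\Im w|$. For a function $A$ of $u\notin\R$ and of some variables in $\C^+$, write $A\prec\alpha$ if $|A|\leq C\alpha\prod_w\langle w\rangle^C$. Here the product runs over all the variables and $C$ is an absolute constant.

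\begin{lem}\label{lem:saddle}
Let $A$ be a function of $(u,v)$, respectively of $(u,v_1,v_2)$, with $A\prec\alpha$. Suppose that $p(u)A$ is a polynomial in $u$ of degree at most $N$, whose coefficients are holomorphic in the other variables on $\C^+$. Then
\[|\E[K_2A]|\lesssim\alpha h^2/L,\qquad\text{respectively}\qquad|\E[K_1A]|\lesssim\alpha h^4/L^2.\]
\end{lem}

\begin{proof}
\emph{Step 1: two universal curves.} Let $\mathcal Y=\{r+i\sqrt{1+r^2/3}:r\in\R\}$. On this hyperbola, $w+w^3/3$ is purely imaginary, and its imaginary part $(\frac23+\frac89r^2)\Im w$ increases with $|r|$. Since $dS=\mathcal G\,d(w+w^3/3)$ and $\Im\mathcal G<0$, we have $\Re S\geq0$ on $\mathcal Y$. On the positive imaginary axis, integration of \eqref{eq:fact} gives
\begin{equation}\label{eq:axis}
\Re S(it)=-\frac\ell2(t-1)^2+\frac12\sum_j(\log\kappa_j+1-\kappa_j),\qquad\kappa_j=\frac{t^2+\lambda_j^2}{1+\lambda_j^2},
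\end{equation}
and every term is nonpositive.

\emph{Step 2: making them steep.} Let $d(w)=\min(|w-i|,\Im w)$. The Schwarz--Pick lemma gives $|\mathcal G'/\mathcal G|\leq1/\Im w$, and hence $|S''/S'|\leq3/d(w)$ on $\C^+\setminus\{i\}$. It also shows that $\log|\mathcal G|$ is $1$-Lipschitz for the hyperbolic metric. So $|\mathcal G(it)|\geq\frac L2\min(t,1/t)$, and $|\mathcal G(w)|\gtrsim L/|w|$ on $\mathcal Y$, where $\Im w\geq|w|/2$. On both curves, therefore, $|S'(w)|\gtrsim Ld(w)$. Define
\[w^\pm=w\pm\frac{d(w)}{100}\,\frac{\overline{S'(w)}}{|S'(w)|},\qquad i^\pm=i.\]
Along the curves, these maps are Lipschitz with an absolute constant. On the segment $[w,w^\pm]$ we have $|S'/S'(w)-1|\leq1/2$. Hence
\begin{equation}\label{eq:gain}
\pm\Re\big(S(w^\pm)-S(w)\big)\geq cLd(w)^2.
\end{equation}
Let $\mathcal C_+=\{w^+:w\in\mathcal Y\}$. Since $d(w)\geq|w-i|/3$ on $\mathcal Y$,
\begin{equation}\label{eq:vbound}
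\Re S(v)\geq cL|v-i|^2,\qquad\langle v\rangle\lesssim1+|v|\qquad(v\in\mathcal C_+).
\end{equation}
Let $\mathcal C_-$ consist of $\{(it)^-:t>0\}$, its complex conjugate and the origin.

\emph{Step 3: crossing the real axis.} We claim that, if $u$ or $\bar u$ equals $(it)^-$,
\begin{equation}\label{eq:ubound}
|\mathsf E(u)A|\lesssim\alpha\,(1+t)^Ce^{-cLd(it)^2}\,\Omega,
\end{equation}
where $\Omega$ is a fixed power of $\langle v\rangle$, respectively of $\langle v_1\rangle\langle v_2\rangle$. Note that $|\mathsf E(\bar w)|\leq|\mathsf E(w)|$ on $\C^+$. For $t\geq1/10$, the claim thus follows from \eqref{eq:axis} and \eqref{eq:gain}.

For $t<1/10$, let $J=\{j:|\lambda_j|\leq1/4\}$, $n=|J|$ and $\Pi(u)=\prod_{j\in J}(u-\lambda_j)$. The function $\Pi A$ is holomorphic in $|u|<1/4$. On the circle $|u|=1/5$, we have $|\Pi|\leq2^{-n}$ and $|u^2-1/25|=\frac25|\Im u|$. Apply the maximum principle to $(u^2-1/25)^C\Pi A$, with $C$ a large integer. It gives $|\Pi A|\lesssim2^{-n}\alpha\Omega$ for $|u|\leq1/9$. On the other hand, keeping only the terms $j\in J$ in \eqref{eq:axis},
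\[|\mathsf E(it)|\leq e^{n/2}|\Pi(it)|\leq(e^{1/2}/0.99)^n|\Pi(u)|\leq2^n|\Pi(u)|,\]
because $|(it)^--it|\leq|it-\lambda_j|/100$. Together with \eqref{eq:gain}, this proves \eqref{eq:ubound}.

\emph{Step 4: conclusion.} Writing out the densities in Lemma \ref{lem:rep}, we have, up to numerical factors,
\begin{align*}
\E[K_2A]&=h^2\iint\mathsf E(u)e^{-S(v)}e^{h(z_*-z)(u-v)}A\,du\,dv,\\
\E[K_1A]&=h^4\iiint(v_1-v_2)\,\mathsf E(u)e^{-\frac{S(v_1)+S(v_2)}2}e^{h(z_*-z)(u-\frac{v_1+v_2}2)}A\,du\,dv_1dv_2.
\end{align*}
Here $u$ runs over a vertical line, and the other variables over a horizontal line in $\C^+$, with $v_2$ preceding $v_1$. The integrands are entire in $u$ and holomorphic in the other variables on $\C^+$. We move $u$ to $\mathcal C_-$ and the other variables to $\mathcal C_+$. At infinity, these contours stay within an angle $\pi/5$ of the original lines, so the Gaussian factors justify the deformation. The ordering is no obstacle, since the integral over $v_2$ up to $v_1$ is a holomorphic function of $v_1$.

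Now use \eqref{eq:vbound}, \eqref{eq:ubound}, $h|z_*-z|\leq1$ and $L\geq1$. Each integration contributes $O(L^{-1/2})$. The factor $|v_1-v_2|\leq|v_1-i|+|v_2-i|$ contributes a further $O(L^{-1/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Uniformly in $\lambda\in\R$, we have $(w-\lambda)^{-1}\prec(1+\lambda^2)^{-1/2}$, and hence $(w-\lambda)^{-1}-(\pm i-\lambda)^{-1}\prec(1+\lambda^2)^{-1}$. Replacing $(u,v_1,v_2)$ by $(i,i,-i)$ therefore changes $T$ by a quantity $\prec\sum_j(1+\lambda_j^2)^{-2}$. The value of $T$ at $(i,i,-i)$ is $\mathcal G(i)-\ell/(2i)$. By \eqref{eq:L},
\begin{equation}\label{eq:T}
T\prec L.
\end{equation}

A superscript $V$ will indicate that $Y$ is replaced by $Y+V$. Set
\[\alpha_0=\|R(i)VR(i)\|_1,\qquad\alpha=\|R^V(i)VR(i)\|_1,\qquad\gamma=\alpha_0\big(\|R(i)V\|+\|R^V(i)V\|\big).\]
The matrix $\Delta(w)=R^V(w)-R(w)=R^V(w)VR(w)$ has rank at most two, and $\Delta-RVR=R^VVRVR$. Since $\|(i-Y)R(w)\|\prec1$, and likewise for $Y+V$,
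\begin{equation}\label{eq:Delta}
\|\Delta(w)\|_1\prec\alpha,\qquad\|\Delta(w)-R(w)VR(w)\|_1\prec\gamma.
\end{equation}
Moreover $\alpha\leq4$, $\alpha\leq\alpha_0+\gamma$ and $\alpha_0^2\leq2\gamma$. It follows that $\alpha^2\lesssim\min(\alpha,\gamma)$.

Call a quantity $\phi$ depending on $V$ \emph{admissible} if $\phi\prec\alpha$ and $\phi-\dot\phi\prec\gamma$, where $\dot\phi=\frac d{d\epsilon}\phi(\epsilon V)|_{\epsilon=0}$. Sums and products of admissible quantities are admissible. So are their multiples by factors $\prec1$ that do not depend on $V$. By \eqref{eq:Delta}, the trace of a product of at least one factor $\Delta$ and of $V$-independent matrices of norm $\prec1$ is admissible. In particular, $T^V-T$ is admissible.

Let $r=p^V/p$. Since $p(u)/p(v)=\det(1+(u-v)R(v))$, we have $r(u)/r(v)=\det(1+(u-v)\mathcal Z)$ with $\mathcal Z=(v-Y)R(u)\Delta(v)$. As $\mathcal Z$ has rank at most two,
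\[A_2:=\frac{r(u)/r(v)-1}{u-v}=\Tr\mathcal Z+\frac{u-v}2\big((\Tr\mathcal Z)^2-\Tr\mathcal Z^2\big),\]
which is admissible. Next, let $\Sigma=\int_{v_2}^{v_1}\Tr\Delta(w)\,dw$, taken along the segment. It is admissible, because $\langle\cdot\rangle$ is convex on $\C^+$. We have $e^\Sigma=r(v_1)/r(v_2)\prec1$ by the preceding formula, and so
\[|e^{\Sigma/2}-1-\Sigma/2|\leq|\Sigma|^2\max(1,|e^{\Sigma/2}|)\prec\alpha^2.\]
Thus $e^{\Sigma/2}-1$ is admissible. By \eqref{eq:T} and $L\geq1$, so is $A_1/L$, where
\[A_1:=\frac{r(u)}{r(v_1)}\,e^{\Sigma/2}\,T^V-T.\]

In the rescaled variables, Lemma \ref{lem:rep} reads
\[\T(Y+V)-\T(Y)=h^{-1}\E[K_2A_2]+\mathbf 1_{\beta=1}h^{-3}\E[K_1A_1],\]
where the left-hand side keeps its original meaning. Differentiating under the expectation, we obtain the same formula for $d\T(Y)[V]$ with $\dot A_2,\dot A_1$. All four amplitudes become polynomials in $u$ after multiplication by $p(u)$. By Lemma \ref{lem:saddle}, the left-hand sides of \eqref{eq:key1} and \eqref{eq:key2} are $O(h\alpha/L)$ and $O(h\gamma/L)$. Finally $h/L=|\omega_*'|/h$, and $\alpha/h$ and $\gamma/h$ are the norms that appear in \eqref{eq:key1} and \eqref{eq:key2} in the original variables. \qed

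\section{Fluctuations of linear spectral statistics for $s>1/2$}\label{sec:fluct}

In this section, $D$ is any deterministic Hermitian matrix, and all matrices are real if $\beta=1$. Fix $\eta\in(0,1]$ and a real $g\in L^2$. Set
\[F(Y)=\Tr(P_\eta*g)(Y)=-\frac1\pi\int g(x)\Im\Tr(x+i\eta-Y)^{-1}dx.\]

\subsection{Matrices with a Gaussian component}

\begin{prop}\label{prop:div}
Let $\tilde W$ be a Hermitian matrix with independent entries satisfying \eqref{eq:mom}, independent of $\G$. For $0<t\leq1$,
\[\Var F\big(D+\tilde W+\sqrt{t/N}\,\G\big)\lesssim t^{-2}\eta^{-1}\log^2(2/\eta)\|g\|_{L^2}^2.\]
\end{prop}

Let $F_t(Y)=\E F(Y+\sqrt{t/N}\,\G)$ and $\mathcal B=\eta^{-1}\log(2/\eta)\|g\|_{L^2}^2$. We first prove deterministic bounds on $F_t$.

\begin{lem}\label{lem:Ft}
For all $Y$ and $0<t\leq1$, one has $\|\nabla F_t(Y)\|_{HS}^2\lesssim\mathcal BN/t$. Moreover, there are nonnegative numbers $\pi_j,\pi_{jk}$, with $\sum_j\pi_j\leq1$ and $\sum_{j,k}\pi_{jk}\leq1$, such that
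\begin{align*}
|F_t(Y+V)-F_t(Y)|^2&\lesssim\mathcal B\,(N/t)\,\|V\|^2\pi_j&&\text{for all $V$ supported on $(j,j)$,}\\
|F_t(Y+V)-F_t(Y)-dF_t(Y)[V]|^2&\lesssim\mathcal B\,(N/t)^2\|V\|^4\pi_{jk}&&\text{for all $V$ supported on $(j,k),(k,j)$.}
\end{align*}
\end{lem}

\begin{proof}
Take $\sqrt{t/N}$ as the unit of length, which accounts for the powers of $N/t$. The ratio $\|g\|_{L^2}^2/\eta$ is unchanged, and the logarithm in Lemma \ref{lem:univ} is at most $\log(2+1/\eta)$ in terms of the original $\eta$. In the new unit,
\[F_t(Y)=-\frac1\pi\int g(x)\Im\T(Y,x+i\eta)\,dx.\]
By Lemma \ref{lem:univ} and the spectral theorem, for every Hermitian $Y'$ and every unit vector $w$,
\begin{equation}\label{eq:avg}
\|g\|_{L^2}^2\int|\omega_*'|^2\,\|(\omega_*-Y')^{-1}w\|^2dx\lesssim\mathcal B.
\end{equation}
For $V=\theta ww^*$, we have $\|R_*^VVR_*\|_1=|\theta|\,\|R_*^Vw\|\,\|R_*w\|$. Then \eqref{eq:key1}, the Cauchy--Schwarz inequality and \eqref{eq:avg} give
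\[|F_t(Y+V)-F_t(Y)|^2\lesssim\mathcal B\theta^2\pi(w),\qquad\pi(w):=\|g\|_{L^2}^{-2}\int g^2\|R_*w\|^2dx.\]
By \eqref{eq:sub}, $\|R_*\|_{HS}\leq1$, so the sum of $\pi(w)$ over any orthonormal basis is at most one. With $\pi_j=\pi(e_j)$, this is the bound for diagonal $V$. By conjugation invariance, $\nabla F_t(Y)$ commutes with $Y$. Letting $\theta\to0$ and summing over a common eigenbasis gives the gradient bound.

For $V$ supported on $(j,k),(k,j)$, we have
\[\|R_*VR_*\|_1\leq2\|V\|\,\|R_*e_j\|\,\|R_*e_k\|,\qquad\|R_*V\|\leq\|V\|\big(\|R_*e_j\|+\|R_*e_k\|\big),\]
and the second inequality also holds for $R_*^V$. The last bound follows in the same way from \eqref{eq:key2} and \eqref{eq:avg}, with $\pi_{jk}=\|g\|_{L^2}^{-2}\int g^2\|R_*e_j\|^2\|R_*e_k\|^2dx$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
Let $Y=D+\tilde W$. The variance is the sum of $\Var F_t(Y)$ and of the mean conditional variance given $Y$. Apply \eqref{eq:ES} to the entries of $\tilde W$. Resampling the entry $(j,k)$ adds a matrix $V$ with $\|V\|\leq2|\tilde W'_{jk}|$, and the copy $\tilde W_{jk}'$ is independent of $Y$. By Lemma \ref{lem:Ft} and \eqref{eq:mom},
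\[\Var F_t(Y)\lesssim\frac1N\E\|\nabla F_t(Y)\|_{HS}^2+\frac{\mathcal B}{t^2}+\frac{\mathcal B}t\lesssim\frac{\mathcal B}{t^2}.\]
For all $r\geq0$, we also have the trivial bound $\|\nabla F_r\|_{HS}^2\leq N\|(P_\eta*g)'\|_\infty^2\lesssim N\mathcal B/\eta^2$. By It\^o's formula for the matrix Brownian motion, the conditional variance is at most
\[\frac2N\int_0^t\sup\|\nabla F_r\|_{HS}^2\,dr\lesssim\mathcal B\int_0^1\min(r^{-1},\eta^{-2})\,dr\lesssim\mathcal B\log(2/\eta).\qedhere\]
\end{proof}

\subsection{Removing the Gaussian component}
Call two Hermitian matrices $W,W'$ with centred entries \emph{$\delta$-close} if the pairs $(W_{jk},W'_{jk})$, $j\leq k$, are independent and $W-W'$ satisfies \eqref{eq:mom} with $\delta$ in place of $C_0$. The next lemma, proved in Appendix \ref{app:heat}, is the only place where \ref{H5} is used.

\begin{lem}\label{lem:heat}
Assume \ref{H1}--\ref{H3} and \ref{H5}, and let $K\geq1$. For every $t\in(0,1]$, on a suitable probability space, $W_N$ is $C_Kt^K$-close to a matrix $\tilde W+\sqrt{t/N}\,\G$ as in Proposition \ref{prop:div}. The constants do not depend on $t$ or $N$.
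\end{lem}

\begin{lem}\label{lem:stab}
Let $W$ satisfy \eqref{eq:mom} and be $\delta$-close to $W'$, where $0<\delta\lesssim1$. Let $X=D+W$ and $X'=D+W'$. Then, for all $\xi\in\R$,
\[\Var\big(\Tr e^{i\xi X}-\Tr e^{i\xi X'}\big)\lesssim\delta(1+|\xi|)^6.\]
\end{lem}

\begin{proof}
Lata\l a's theorem \cite{Lat} states that a matrix $(a_{jk})$ with independent centred real entries has expected norm at most
\[C\Big(\max_j\big(\textstyle\sum_k\E a_{jk}^2\big)^{1/2}+\max_k\big(\sum_j\E a_{jk}^2\big)^{1/2}+\big(\sum_{j,k}\E a_{jk}^4\big)^{1/4}\Big).\]
Apply it to the real and imaginary parts of the strictly upper triangular part of $W-W'$, and bound the diagonal part by its Hilbert--Schmidt norm. With $\mu=\min(1,\|X-X'\|)$, we get $\E\mu^2\leq\E\mu\lesssim\delta$.

Let $\Psi(Y)=e^{i\xi Y}$ and $\Xi=1+|\xi|$. By Duhamel's formula, the first and second differentials of $\Psi$ on Hermitian matrices are bounded in operator norm by $\Xi$ and $\Xi^2$. Thus $\mathsf A=\Psi(X)-\Psi(X')$ satisfies, for every Hermitian $V$,
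\begin{equation}\label{eq:second}
\|\mathsf A\|\leq2\Xi\mu,\qquad\|\Psi(X+V)-\Psi(X'+V)-\mathsf A\|\leq2\Xi^2\mu\|V\|.
\end{equation}
We apply \eqref{eq:ES} to the pairs $(W_e,W_e')$, with the norm $|W_e|+|W_e-W_e'|/\delta$. Resampling the position $e$ turns $(X,X')$ into $(X+V,X'+V')$ with $\|V\|+\|V-V'\|/\delta\leq2\zeta_e$. Here $\zeta_e$, the norm of the new pair, is independent of $(X,X')$. It is $O(N^{-1/2})$ in $L^4$ for off-diagonal $e$, and in $L^2$ for diagonal $e$.

The increment of $\Tr\Psi(X)-\Tr\Psi(X')$ is
\[I_e=i\xi\int_0^1\Tr\Big[(V-V')\Psi(X+rV)+V'\big(\Psi(X+rV)-\Psi(X'+rV')\big)\Big]dr.\]
For $e=(j,k)$ with $j<k$, write $|\mathsf M|_e=|\mathsf M_{jk}|+|\mathsf M_{kj}|$. Setting $r=0$ in the integrand and bounding the error by \eqref{eq:second},
\[|I_e|\lesssim\Xi\zeta_e\big(\delta|\Psi(X)|_e+|\mathsf A|_e\big)+\Xi^3\zeta_e^2(\delta+\mu).\]
Since $\|\Psi(X)\|_{HS}^2=N$ and $\|\mathsf A\|_{HS}^2\leq4N\Xi^2\mu^2$, these positions contribute $O(\Xi^6\E(\delta+\mu)^2)$ to \eqref{eq:ES}. For diagonal $e$, replacing $V'$ by $V$ changes $I_e$ by $O(\Xi\delta\zeta_e)$, and then $|I_e|\lesssim\Xi^2\zeta_e(\delta+\mu)$. These positions contribute $O(\Xi^4\E(\delta+\mu)^2)$.
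\end{proof}

\subsection{Conclusion}
Let $\epsilon>0$ and suppose that $\hat g$ is supported in $[-1/\eta,1/\eta]$. Apply Lemma \ref{lem:heat} with $t=\eta^\epsilon$ and $K\geq6/\epsilon$, so that $\delta\lesssim\eta^6$. Let $X=D+W_N$ and $X'=D+\tilde W+\sqrt{t/N}\,\G$. By Fourier inversion, Minkowski's inequality and Lemma \ref{lem:stab},
\[\Var\big(F(X)-F(X')\big)\lesssim\delta\eta^{-6}\|\hat g\|_{L^1}^2\lesssim\eta^{-1}\|g\|_{L^2}^2.\]
With Proposition \ref{prop:div}, this gives
\[\Var F(X)\leq C_\epsilon\,\eta^{-1-3\epsilon}\|g\|_{L^2}^2,\]
uniformly in $N$ and $D$. As $\epsilon$ is arbitrary, part (a) of Lemma \ref{lem:ext} proves Theorem \ref{thm:var}. Part (b) then gives item \ref{m1} of Theorem \ref{thm:main} for all $s>1/2$. \qed

\appendix

\section{Proof of the integral representation}\label{app:rep}

On symmetric functions of the eigenvalues, the semigroup $Y\mapsto Y+\sqrt t\,\G$ has the generator of Dyson Brownian motion,
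\[\mathcal L_\beta=\frac1\beta\sum_j\partial_{\lambda_j}^2+\sum_{j\neq k}\frac1{\lambda_j-\lambda_k}\partial_{\lambda_j}.\]
Let $\E_t$ be the expectation of Lemma \ref{lem:rep} with $\xi,\xi',\chi$ multiplied by $\sqrt t$. Put $A=(K_2-1)/(u-v)$, $B=K_1T$ and
\[\Phi_\beta(t,Y)=\E_tA+\mathbf 1_{\beta=1}\,t\,\E_tB.\]
We shall show that $\partial_t\Phi_\beta=\mathcal L_\beta\Phi_\beta$. This suffices, for the following reason. Since $\Im v=\Im v_1=\Im v_2=\Im z>0$, the function $\Phi_\beta$ is smooth in $Y$, with derivatives of polynomial growth. So $r\mapsto\E\Phi_\beta(1-r,Y+\sqrt r\,\G)$ is constant on $[0,1]$. Finally, $\Phi_\beta(0,Y)=p'(z)/p(z)=\Tr(z-Y)^{-1}$.

In this appendix, $[\,\cdot\,]$ denotes the trace. For $a=R(u)$, with eigenvalues $a_j$, one has $\partial_{\lambda_j}a_j=a_j^2$ and $\sum_{j\neq k}a_j/(\lambda_j-\lambda_k)=\frac12([a]^2-[a^2])$.

\subsection{The unitary case}
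With $a=R(u)$ and $b=R(v)$, so that $b-a=(u-v)ab$, these rules give
\begin{gather*}
\tfrac12\textstyle\sum_j\partial_{\lambda_j}^2K_2=(u-v)[ab^2]K_2,\qquad(\partial_u+\partial_v)K_2=-(u-v)[ab]K_2,\\
\mathcal L_2K_2=\tfrac12(\partial_v^2-\partial_u^2)K_2-[ab]K_2.
\end{gather*}
The last two identities yield $\mathcal L_2A=\frac12(\partial_v^2-\partial_u^2)A$. Hence $\partial_t\E_tA=\mathcal L_2\E_tA$, which settles $\beta=2$. The first identity then shows that
\begin{equation}\label{eq:source}
(\partial_t-\mathcal L_1)\E_tA=-\E_tB(u,v,v).
\end{equation}

\subsection{The orthogonal case}
Now let $a=R(u)$, $b=R(v_1)$, $c=R(v_2)$, so that $T=[abc]$. Define
\[Q=\frac{\partial_{v_1}-\partial_{v_2}}{v_1-v_2},\qquad\mathcal D=-\frac12\partial_u^2+\partial_{v_1}^2+\partial_{v_2}^2+Q,\qquad\mathcal M=\mathcal D-\mathcal L_1.\]
Since $B$ is symmetric in $v_1,v_2$ and $\chi$ is the modulus of a planar Gaussian vector, $\partial_t\E_tB=\E_t\mathcal DB$. Direct differentiation gives
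\begin{gather*}
\mathcal MK_1=([ab]+[ac])K_1,\qquad QK_1=\tfrac12[bc]K_1,\qquad QT=[ab^2c^2],\\
\mathcal DT=[abc(-a^2+2b^2+2c^2+bc)].
\end{gather*}
One has $\mathcal L_1[R(w)]=[R(w)^3]+[R(w)][R(w)^2]$. Taking the second divided difference in $w$ at $u,v_1,v_2$, we get
\[\mathcal L_1T=[abc(a^2+b^2+c^2+ab+ac+bc)]+[a][abc(a+b+c)]+[ab][bc(b+c)]+[abc][c^2].\]
The cross terms in the product rule are
\[\frac{\mathcal MB-T\mathcal MK_1-K_1\mathcal MT}{K_1}=[a][a^2bc]+[b][ab^2c]+[c][abc^2]+[abc(2a-b-c)(a+b+c)].\]
In $\mathcal MB/K_1$, the single traces add up to $-2[ab^2c^2]$. The products of two traces add up to
\[([ab]+[ac])[abc]+[b-a][ab^2c]+[c-a][abc^2]-[ab][bc(b+c)]-[abc][c^2].\]
By the resolvent identity,
\begin{gather*}
[b-a][ab^2c]=[ab][b^2c-abc],\qquad[c-a][abc^2]=[ac][bc^2-abc],\\
[ac-ab][bc^2]=[abc][c^2-bc].
\end{gather*}
The preceding sum therefore equals $-[abc][bc]$. We conclude that $\mathcal MB=-2QB$, and so
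\[(\partial_t-\mathcal L_1)(t\,\E_tB)=\E_t(B-2tQB).\]
In terms of $r=(v_1-v_2)/2$, whose density is $(r/t)e^{-r^2/2t}$, we have $Q=(2r)^{-1}\partial_r$. An integration by parts in $r$ gives $\E_t(2tQB)=\E_tB-\E_tB(u,v,v)$. Hence $(\partial_t-\mathcal L_1)(t\,\E_tB)=\E_tB(u,v,v)$, which cancels \eqref{eq:source}. \qed

\section{Reverse heat flow}\label{app:heat}

We prove Lemma \ref{lem:heat} by the construction of \cite{EPRSY}, applied to each entry independently. Let $f$ be the density of $\xi=\sqrt NW_{jk}$. Let $\mathcal A$ be the multiple of the Laplacian such that $e^{t\mathcal A}$ is convolution with the law of $\sqrt t\,\G_{jk}$. For an integer $J\geq2$, put
\[f_t=\sum_{n<J}\frac{(-t\mathcal A)^n}{n!}f=(1+\psi)f.\]
Since $\partial_t(e^{t\mathcal A}f_t)=e^{t\mathcal A}(-t)^{J-1}\mathcal A^Jf/(J-1)!$, assumption \ref{H5} gives $\|e^{t\mathcal A}f_t-f\|_{L^1}\lesssim t^J$. It also gives $\int\psi f=0$ and
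\[\int|\psi|\mathbf 1_{|\psi|>1/2}f\leq2^{J-1}\int|\psi|^Jf\lesssim t^J.\]
Let $\tilde f$ be the probability density proportional to $(1+\psi\mathbf 1_{|\psi|\leq1/2})f$. Then $\tilde f\leq3f$ and $\|e^{t\mathcal A}\tilde f-f\|_{L^1}\lesssim t^J$.

We can thus couple $\xi$ with $\xi'=\tilde\xi+\sqrt t\,\G_{jk}$, where $\tilde\xi$ has density $\tilde f$ and is independent of $\G_{jk}$, in such a way that $\mathbb P(\xi\neq\xi')\lesssim t^J$. Let $m=4$ if $j\neq k$ and $m=2$ if $j=k$. Both $\xi$ and $\xi'$ are bounded in $L^{m(1+\varepsilon)}$, so H\"older's inequality gives
\[\|\xi-\xi'\|_{L^m}\lesssim t^{J\varepsilon/(m(1+\varepsilon))}.\]
Choose $J$ so that this exponent is at least $K$. Then $|\E\tilde\xi|=|\E(\xi'-\xi)|\lesssim t^K$, and we take $\tilde W_{jk}=N^{-1/2}(\tilde\xi-\E\tilde\xi)$. \qed

\begin{thebibliography}{99}

\bibitem{Biane} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997), 705--718.

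\bibitem{BH96} E. Br\'ezin and S. Hikami, \emph{Correlations of nearby levels induced by a random potential}, Nuclear Phys. B 479 (1996), 697--706.

\bibitem{BH03} E. Br\'ezin and S. Hikami, \emph{New correlation functions for random matrices and integrals over supergroups}, arXiv:math-ph/0208001.

\bibitem{DF} S. Dallaporta and M. F\'evrier, \emph{Fluctuations of linear spectral statistics of deformed Wigner matrices}, arXiv:1903.11324.

\bibitem{EPRSY} L. Erd\H{o}s, S. P\'ech\'e, J. Ram\'irez, B. Schlein and H.-T. Yau, \emph{Bulk universality for Wigner matrices}, Comm. Pure Appl. Math. 63 (2010), 895--925.

\bibitem{Gus} J. Gustavsson, \emph{Gaussian fluctuations of eigenvalues in the GUE}, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005), 151--178.

\bibitem{HL} J. Huang and B. Landon, \emph{Local law and mesoscopic fluctuations of Dyson Brownian motion for general $\beta$ and potential}, arXiv:1612.06306.

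\bibitem{JL} H. C. Ji and J. O. Lee, \emph{Gaussian fluctuations for linear spectral statistics of deformed Wigner matrices}, arXiv:1712.00931.

\bibitem{Joh98} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998), 151--204.

\bibitem{Joh01} K. Johansson, \emph{Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices}, Comm. Math. Phys. 215 (2001), 683--705.

\bibitem{Kopel} P. Kopel, \emph{Regularity conditions for convergence of linear statistics of GUE}, preprint (2015).

\bibitem{LS} B. Landon and P. Sosoe, \emph{Almost-optimal bulk regularity conditions in the CLT for Wigner matrices}, arXiv:2204.03419.

\bibitem{Lat} R. Lata\l a, \emph{Some estimates of norms of random matrices}, Proc. Amer. Math. Soc. 133 (2005), 1273--1282.

\bibitem{LSX} Y. Li, K. Schnelli and Y. Xu, \emph{Central limit theorem for mesoscopic eigenvalue statistics of deformed Wigner matrices and sample covariance matrices}, arXiv:1909.12821.

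\bibitem{Pastur} L. Pastur, \emph{On the spectrum of random matrices}, Theoret. and Math. Phys. 10 (1972), 67--74.

\bibitem{Shamis} M. Shamis, \emph{Density of states for GUE, GOE, and interpolating ensembles through supersymmetric approach}, arXiv:1307.3698.

\bibitem{Shch} M. Shcherbina, \emph{Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices}, arXiv:1101.3249.

\bibitem{vSW} P. von Soosten and S. Warzel, \emph{Random characteristics for Wigner matrices}, arXiv:1906.10677.

\bibitem{SW} P. Sosoe and P. Wong, \emph{Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices}, arXiv:1210.5666.

\bibitem{Zhang} A. Zhang, \emph{Almost-optimal CLT for G$\beta$E via Lorentzian polynomials}, arXiv:2610.24211.

\end{thebibliography}

\end{document}
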